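\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tabularx}
\newcolumntype{L}{>{\raggedright\arraybackslash}X}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\NR}{N_{\text{Root}}}
\newcommand{\NN}{N_{\text{Non-root}}}
\newcommand{\Diam}{\mathrm{Diam}}
\newcommand{\Deg}{\mathrm{Deg}}

\title{Total Variation Basis Pursuit without Restricted Isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the joint recovery of signals held by the nodes of a graph, when the signal at a root node and the differences along edges are sparse. Richards, Negahban and Rebeschini showed that Total Variation Basis Pursuit succeeds for sub-Gaussian designs even if only the root has a sample size that grows with the root sparsity. We give a short, self-contained proof of their main theorem, with the same sample sizes and uniformly over the signals. One symmetrisation argument bounds the null spaces of all non-root nodes together, and reduces the problem to sums of independent scalars. No restricted isometry, covering argument or decomposition into sparse blocks is needed.
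\end{abstract}

\section{Introduction}
Devices in a network often observe signals that are similar but not equal. If neighbouring signals differ in few co-ordinates, one hopes to pay for the common part only once, and to let every other device collect just enough data to identify what has changed.

Richards, Negahban and Rebeschini \cite{RNR} studied a linear programme for this task, \emph{Total Variation Basis Pursuit} (TVBP). Suppose that the graph $G$ has $n$ nodes, that the root signal has sparsity $s$, and that the differences along edges have sparsity $s'$. Their main theorem gives exact recovery, up to logarithmic factors, from $\max\{s,n^2\Diam(G)s'\}$ samples at the root and $n\Diam(G)s'$ samples at each other node.

The delicate point is that the second quantity is linear in $n$. The objective penalises the root signal once, whereas an error at the root is felt at all $n-1$ other nodes. Treating each null space separately and adding up the bounds therefore leads to $n^2$ in place of $n$. In this work, we obtain the linear dependence directly from the cancellation in a sum of independent vectors.

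\subsection{Our Contribution}
We give a new proof of \cite[Theorem 1]{RNR}. It consists of one probabilistic estimate, Lemma \ref{lem:main}, which is applied once to the root and once to the set of all other nodes. The triangle inequality then gives the theorem. The complete argument, including proofs of the textbook facts it uses, is in Appendices \ref{app:tech}--\ref{app:thm}.

Table \ref{tab} compares the two proofs. The original one covers general trees, so we list only what it still needs for the star graph of the main theorem. Its last three ingredients serve to pass from sparse vectors, which restricted isometries control, to null vectors, which are not sparse. We work on the unit ball of the TVBP objective from the start, and this passage never arises.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabularx}{\linewidth}{|l|L|L|}
\hline
Step & Proof in \cite{RNR} & This work\\ \hline
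Probabilistic input & Restricted Isometry theorem (cited), for the root at two sparsity levels, for each non-root node, and for the stacked non-root matrices & Lemma \ref{lem:main} (proved from scalar moment bounds), used twice\\ \hline
Cross terms & Near-orthogonality on disjoint supports & Not needed\\ \hline
Non-sparse vectors & Shelling, at three block sizes & Not needed\\ \hline
Root error at other nodes & Convex hull lemma of \cite{LW} & Not needed\\ \hline
\end{tabularx}
\caption{Ingredients used to verify the null space condition behind Theorem \ref{thm}.}
\label{tab}
\end{table}

Appendix \ref{app:extra} records two complements that the proof does not use: a version for any tree, and examples showing that the powers of $n$ in the theorem cannot be lowered.

\subsection{Related Literature}
The closest work is \cite{RNR}, which contains the only earlier proof of the theorem that we know of. Signals made of a common sparse part and sparse innovations were studied in distributed compressive sensing \cite{BDW}. The work \cite{AOCB} analyses a model of this kind by the small-ball method, also pooling the rows of all groups into one empirical process. Its estimator constrains each component by the norm of the true one, and its guarantees assume a geometric incoherence condition. Total variation penalties for networks of dynamical systems are analysed in \cite{DKT} through bounds on chaos processes.

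Our tools are classical. Deducing $\ell_1$ recovery from a comparison of the $\ell_2$ and $\ell_1$ norms on the null space is the approach of \cite{KT,Zhang}. Proving such a comparison, known as an $M^*$ bound, by symmetrising and contracting a sum of absolute values is an idea we take from Plan and Vershynin \cite{PV}; see also \cite[Section 5]{V}. Lemma \ref{lem:contr} is the absolute value case of the contraction principle \cite[Theorem 4.12]{LT}. What we add is the formulation of Lemma \ref{lem:main}, for many null spaces at once and in the total variation norm, and the observation that it yields the whole theorem. Sub-Gaussian $M^*$ bounds for general sets rely on the Fernique--Talagrand comparison theorem \cite[Section 8]{V}. Our unit ball has only $2nd$ vertices, so a union bound is enough.

\section{Noiseless Setting}
Section \ref{sec:setup} fixes the model, Section \ref{sec:tvbp} states the theorem, and Section \ref{sec:sketch} explains the idea of the proof.

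\subsection{Setup}
\label{sec:setup}
Let $G=(V,E)$ be a connected graph on $V=\{1,\dots,n\}$ with root $1$, and let $n,d\ge2$. Node $v$ holds a matrix $A_v\in\R^{N_v\times d}$ and observes $y_v=A_vx_v^\star$. We write $N_1=\NR$, and $N_v=\NN$ for $v\ne1$.

\begin{definition}[$(G,s,s')$ Sparsity \cite{RNR}]
We call $x^\star=\{x_v^\star\}_{v\in V}$ $(G,s,s')$-sparse if $x_1^\star$ has at most $s$ non-zero entries and $x_v^\star-x_w^\star$ has at most $s'$ non-zero entries whenever $(v,w)\in E$.
\end{definition}

\textbf{Sub-Gaussian Designs} We assume that $A_v=\widetilde A_v/\sqrt{N_v}$, where each $\widetilde A_v$ has i.i.d.\ entries and every entry $X$ satisfies
\begin{equation}
\label{eq:subg}
\E X=0,\qquad \E X^2=1,\qquad \Prob(|X|\ge t)\le\beta e^{-\kappa t^2}\quad\text{for all }t\ge0 .
\end{equation}
The matrices $A_2,\dots,A_n$ are independent, while $A_1$ may depend on them in any way.

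This is the model of \cite{RNR} with two conventions made explicit. The normalisation in \eqref{eq:subg} is a hypothesis of the Restricted Isometry theorem \cite[Theorem 9.2]{FR} invoked there. Independence is used there when the non-root matrices are stacked, and the theorem is false without it (Appendix \ref{app:extra}).

\subsection{Total Variation Basis Pursuit}
\label{sec:tvbp}
For the star graph centred at the root, TVBP is the problem
\begin{equation}
\label{eq:tvbp}
\min_{x_1,\dots,x_n}\ \|x\|_{\TV}:=\|x_1\|_1+\sum_{v\ne1}\|x_v-x_1\|_1
\quad\text{subject to}\quad A_vx_v=y_v\text{ for }v\in V .
\end{equation}
The objective is a norm on $\R^{nd}$ and does not involve $G$.

\begin{theorem}[{\cite[Theorem 1]{RNR}}]
\label{thm}
There is a constant $C$, depending only on $\beta$ and $\kappa$, with the following property. Let $\epsilon\in(0,1)$ and suppose that
\begin{align*}
\NR&\ge C\max\{s,n^2\Diam(G)s'\}\big(\log(d)+\log(1/\epsilon)\big),\\
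\NN&\ge C\,n\Diam(G)s'\big(\log(d)+\log(n/\epsilon)\big).
\end{align*}
Then, with probability greater than $1-\epsilon$, every $(G,s,s')$-sparse $x^\star$ is the unique solution of \eqref{eq:tvbp} with $y_v=A_vx_v^\star$.
\end{theorem}

The proof gives the explicit value $C=2048\,(\beta/\kappa)\max\{3,2\beta/\kappa^2\}$.

\subsection{Proof Sketch for Theorem \ref{thm}}
\label{sec:sketch}
\textbf{Reducing to Euclidean Norms} For a set of nodes $U\subseteq V$, define
\begin{equation}
\label{eq:Z}
Z_U=\max\Big\{\sum_{v\in U}\|h_v\|_2\ :\ \|h\|_{\TV}\le1,\ A_vh_v=0\text{ for all }v\in U\Big\}.
\end{equation}
The triangle inequality shows that TVBP succeeds once $Z_{\{1\}}$ and $Z_{V\setminus\{1\}}$ are small. Both are controlled by the following estimate.

\begin{lemma}
\label{lem:main}
Let $U$ be $\{1\}$ or $V\setminus\{1\}$, and let $N$ be the sample size of each node in $U$. There is $c>0$, depending only on $\beta$ and $\kappa$, such that for all $t>0$
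\[
\Prob(Z_U\ge t)\le4|U|d\,\exp\big(-cNt^2/|U|\big).
\]
\end{lemma}

\textbf{Bounding the Null Spaces Together} A null vector is invisible to the design, while an independent copy of the design detects its Euclidean size. Symmetrisation and contraction bound this discrepancy by a linear form $\sum_{v\in U}\langle g_v,h_v\rangle$, where $g_v$ is a randomly signed sum of the rows of $\widetilde A_v$. When this form is written in terms of $h_1$ and the differences $h_v-h_1$, the coefficient of $h_1$ is $\sum_{v\in U}g_v$. Its entries have size $\sqrt{|U|N}$ rather than $|U|\sqrt N$, which is why $\NN$ need only be linear in $n$. The full proof is in Appendix \ref{app:proofs}.

\section{Conclusion}
The main recovery guarantee for TVBP follows from one exponential moment computation on the unit ball of its objective. The argument also explains the two sample sizes: the root pays $n^2$ because it appears in $n-1$ differences, and the other nodes pay $n$ because their fluctuations add up at the root. We have not revisited the separate results of \cite{RNR} on noisy data and on identical design matrices.

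\appendix

\section{Additional Material}
\label{app:extra}
The two results below are proved in Appendix \ref{app:props}. Neither is needed for Theorem \ref{thm}. The first shows that the method is not tied to the star.

\begin{proposition}
\label{prop:tree}
Let $G$ be a tree whose root has degree $\Deg(1)$ and whose other nodes have degree at most $D$. Replace the objective in \eqref{eq:tvbp} by $\|x_1\|_1+\sum_{(v,w)\in E}\|x_v-x_w\|_1$. Then the conclusion of Theorem \ref{thm} holds when
\[
\NR\ge C\max\{s,\Deg(1)^2s'\}\log(d/\epsilon)
\quad\text{and}\quad
\NN\ge CnD^2s'\log(nd/\epsilon).
\]
\end{proposition}

On a path this is $O(s+n^2s')$ samples in total up to logarithms, against $O(s+n^3s')$ in \cite[Theorem 3]{RNR}. For shallow trees with large $D$, the non-root sample size stated there is smaller than ours.

The second result concerns the hypotheses of Theorem \ref{thm}.

\begin{proposition}
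\label{prop:lower}
Let $G$ be the star centred at the root, $m=n-1$ and $1\le s=s'\le d$. Suppose that the entries are standard Gaussian, that $A_1$ is independent of the other matrices, and that $d\ge\max\{64,16(\NR+m\NN)\}$. In each of the following cases there is a $(G,s,s')$-sparse $x^\star$ which, with probability at least $1/2$, does not solve \eqref{eq:tvbp}:
\begin{itemize}
\item[(a)] $A_2,\dots,A_n$ are independent and $\NR<m^2s'/16$;
\item[(b)] $A_2,\dots,A_n$ are independent and $\NN<ms'/16$;
\item[(c)] $A_2=\dots=A_n$ and $\NN<m^2s'/16$.
\end{itemize}
\end{proposition}

Take $s'=1$, $\epsilon=1/4$, $d=n^3$ and $n$ large. Cases (a) and (b) show that neither power of $n$ in Theorem \ref{thm} can be lowered. Case (c) shows that independence cannot be dropped.

\section{Proofs for Noiseless Case}
\label{app:proofs}
Appendix \ref{app:tech} proves two standard facts, Appendix \ref{app:main} proves Lemma \ref{lem:main}, and Appendix \ref{app:thm} deduces Theorem \ref{thm}. Throughout, $\sigma$ and $\sigma_i$ are uniform random signs, independent of each other and of everything else. We set
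\[
K=\beta/\kappa,\qquad \mu=\max\{3,2\beta/\kappa^2\}^{-1/2},\qquad c=\mu^2/(8K).
\]

\subsection{Technical Lemmas}
\label{app:tech}

\begin{lemma}
\label{lem:scalar}
Let $X$ satisfy \eqref{eq:subg}, and let $a\in\R^d$ consist of independent copies of $X$. For all $\lambda\in\R$ and $z\in\R^d$,
\[
\E e^{\lambda\sigma X}\le e^{K\lambda^2/2}
\qquad\text{and}\qquad
\E|\langle a,z\rangle|\ge\mu\|z\|_2 .
\]
\end{lemma}
\begin{proof}
Integrating the tail bound gives $\E X^{2p}\le\beta\,p!/\kappa^p$. Since $\beta\ge1$ and $(2p)!\ge2^p(p!)^2$,
\[
\E e^{\lambda\sigma X}=\sum_{p\ge0}\frac{\lambda^{2p}\,\E X^{2p}}{(2p)!}\le\sum_{p\ge0}\frac{(K\lambda^2/2)^p}{p!}.
\]
Next let $Y=\langle a,z\rangle$ with $\|z\|_2=1$. Expanding gives $\E Y^4\le\max\{3,\E X^4\}\le\mu^{-2}$. By H\"older's inequality $1=\E Y^2\le(\E|Y|)^{2/3}(\E Y^4)^{1/3}$, so $\E|Y|\ge\mu$.
\end{proof}

\begin{lemma}
\label{lem:contr}
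For finitely many bounded real functions $f_i$ on a set $T$ and any non-decreasing $\Phi:\R\to\R$,
\[
\E\,\Phi\Big(\sup_T\sum_i\sigma_i|f_i|\Big)\le\E\,\Phi\Big(\sup_T\sum_i\sigma_if_i\Big).
\]
\end{lemma}
\begin{proof}
We remove the absolute values one at a time. Fix all signs except $\sigma_i$, and let $u$ be the sum of the other terms. Of the two numbers $\sup(u+f_i)$ and $\sup(u-f_i)$, the larger equals $\sup(u+|f_i|)$ and the smaller is at least $\sup(u-|f_i|)$. Hence replacing $|f_i|$ by $f_i$ cannot decrease the average over $\sigma_i$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:main}}
\label{app:main}
\begin{proof}
Let $T=\{h:\|h\|_{\TV}\le1\}$. Let $i=(v,r)$ range over $U\times\{1,\dots,N\}$, write $a_i$ for row $r$ of $\widetilde A_v$, and put $f_i(h)=\langle a_i,h_v\rangle$. The functions $f_i$ are independent. Let $\{f_i'\}$ be an independent copy of $\{f_i\}$, with expectation $\E'$.

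\textbf{Symmetrisation} If $h$ attains the maximum in \eqref{eq:Z}, then $f_i(h)=0$ for all $i$, while $\E'\sum_i|f_i'(h)|\ge\mu NZ_U$ by Lemma \ref{lem:scalar}. Thus
\[
\mu NZ_U\le\E'\sup_T\sum_i\big(|f_i'|-|f_i|\big).
\]
For $\lambda>0$ it follows that
\begin{align}
\E e^{\lambda\mu NZ_U}
&\le\E\exp\Big(\lambda\sup_T\sum_i\sigma_i\big(|f_i'|-|f_i|\big)\Big)\nonumber\\
&\le\E\exp\Big(2\lambda\sup_T\sum_i\sigma_i|f_i|\Big)
\le\E\exp\Big(2\lambda\sup_T\sum_i\sigma_if_i\Big).
\label{eq:chain}
\end{align}
The first step is Jensen's inequality; the signs may be inserted because exchanging $f_i$ with $f_i'$ preserves the joint law. The second splits the supremum into two identically distributed suprema and applies Cauchy--Schwarz. The third is Lemma \ref{lem:contr}, conditionally on the rows.

\textbf{Bounding the Linear Form} Put $g_v=\sum_r\sigma_{(v,r)}a_{(v,r)}$ for $v\in U$, and $g_0=\sum_{v\in U}g_v$. For $h\in T$,
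\begin{equation}
\label{eq:dual}
\sum_i\sigma_if_i(h)=\langle g_0,h_1\rangle+\sum_{v\in U}\langle g_v,h_v-h_1\rangle\le\max_{v\in U\cup\{0\}}\|g_v\|_\infty .
\end{equation}
The right side is the maximum of the $2(|U|+1)d\le4|U|d$ variables $\pm(g_v)_j$. Each is a sum of at most $|U|N$ independent terms of the form $\sigma X$. We bound the maximum of their exponentials by the sum and apply Lemma \ref{lem:scalar}, so that \eqref{eq:chain} gives
\[
\E e^{\lambda\mu NZ_U}\le4|U|d\,\exp\big(2K\lambda^2|U|N\big).
\]
Markov's inequality with $\lambda=\mu t/(4K|U|)$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}
\label{app:thm}
\begin{proof}
Put $k=\Diam(G)s'$, $M=\max\{s,n^2k\}$ and $C=256/c$. Let $x^\star$ be $(G,s,s')$-sparse. Summing differences along a shortest path shows that each $x_v^\star-x_1^\star$ has at most $k$ non-zero entries.

\textbf{Comparing Objectives} Any other feasible point is $x^\star+h$, where $h\ne0$ and $A_vh_v=0$ for all $v$. If $z\in\R^d$ is supported on $S$, then for every $u\in\R^d$
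\[
\|z+u\|_1-\|z\|_1\ge\|u\|_1-2\|u_S\|_1\ge\|u\|_1-2\sqrt{|S|}\,\|u\|_2 .
\]
Apply this to each term of the objective. Since $\|h_v-h_1\|_2\le\|h_v\|_2+\|h_1\|_2$ and $\sqrt s+(n-1)\sqrt k\le2\sqrt M$, we obtain
\begin{align}
\|x^\star+h\|_{\TV}-\|x^\star\|_{\TV}
&\ge\|h\|_{\TV}-2\sqrt s\,\|h_1\|_2-2\sqrt k\sum_{v\ne1}\|h_v-h_1\|_2\nonumber\\
&\ge\Big(1-4\sqrt M\,Z_{\{1\}}-2\sqrt k\,Z_{V\setminus\{1\}}\Big)\|h\|_{\TV}.
\label{eq:gap}
\end{align}

\textbf{Combining the Bounds} The bracket in \eqref{eq:gap} depends on neither $x^\star$ nor $h$. It is positive unless $8\sqrt M\,Z_{\{1\}}\ge1$ or $4\sqrt k\,Z_{V\setminus\{1\}}\ge1$. By Lemma \ref{lem:main}, this has probability at most
\[
4d\exp\Big(-\frac{c\NR}{64M}\Big)+4nd\exp\Big(-\frac{c\NN}{16nk}\Big)
\le4d\Big(\frac{\epsilon}{d}\Big)^4+4nd\Big(\frac{\epsilon}{nd}\Big)^4<\epsilon ,
\]
where we used the assumed sample sizes and $d\ge2$. (If $M$ or $k$ is zero, the corresponding event is empty and its term is omitted.)
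\end{proof}

\subsection{Proofs for Additional Material}
\label{app:props}
\begin{proof}[Proof of Proposition \ref{prop:tree}]
Let $\|\cdot\|_{\TV}$ now denote the tree objective. Write $p(w)$ for the parent of $w$, with $h_{p(1)}=0$. Let $\bar g_w$ be the sum of $g_v$ over those $v\in U$ in the subtree rooted at $w$. In place of \eqref{eq:dual}, for $h\in T$,
\[
\sum_{v\in U}\langle g_v,h_v\rangle=\sum_{w\in V}\langle\bar g_w,h_w-h_{p(w)}\rangle\le\max_w\|\bar g_w\|_\infty .
\]
For both choices of $U$, at most $|U|+1$ of the sums $\bar g_w$ are non-empty, so Lemma \ref{lem:main} holds unchanged. Moreover,
\[
\sum_{(v,w)\in E}\|h_v-h_w\|_2\le\Deg(1)\|h_1\|_2+D\sum_{v\ne1}\|h_v\|_2 .
\]
Hence the final bound in \eqref{eq:gap} holds with $M=\max\{s,\Deg(1)^2s'\}$ and $k=D^2s'$, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $\xi$ be the indicator vector of $s'$ co-ordinates. In case (a) take $x_1^\star=\xi$ and $x_v^\star=0$ for $v\ne1$. In cases (b) and (c) take $x_1^\star=0$ and $x_v^\star=\xi$ for $v\ne1$. In each case $\|x^\star\|_{\TV}\ge ms'$.

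Stack the distinct matrices $\widetilde A_v$ into a standard Gaussian matrix $B$ with $R\le d/16$ rows, and stack the corresponding vectors $\widetilde A_vx_v^\star$ into $b$. In the three cases $\E\|b\|_2^2$ equals $s'\NR$, $ms'\NN$ and $s'\NN$ respectively, which is less than $(ms')^2/16$. By Markov's inequality, $\|b\|_2<ms'/2$ with probability at least $3/4$.

The smallest singular value of $B$ is at least $\sqrt d-\sqrt R-t$ with probability at least $1-e^{-t^2/2}$ \cite[Theorem II.13]{DS}. With $t=\sqrt d/4$, it is at least $\sqrt d/2$ with probability at least $1-e^{-2}>3/4$. When both events occur, the least Euclidean norm solution of $Bz=b$ satisfies
\[
\|z\|_1\le\sqrt d\,\|z\|_2\le2\|b\|_2<ms'.
\]
The point $(z,\dots,z)$ is then feasible, and its objective $\|z\|_1$ is smaller than $\|x^\star\|_{\TV}$.
\end{proof}

\end{document}
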